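\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Tree structure and Hausdorff dimension of Loewner hulls\\ driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan and Winkel conjectured that the Loewner hulls driven by a L\'evy process with diffusivity $\kappa\le4$ are always trees, traced by a simple left-continuous function. We prove this when $\kappa<4$ and disprove it when $\kappa=4$. At the critical value, the small jumps select one of three phases: simply traced trees, trees which cannot be simply traced, and hulls with non-empty interior. Both transitions are located by exact integral tests on the L\'evy measure. We also show that the trace has Hausdorff dimension $1+\kappa/8$ for every L\'evy driver with $\kappa<8$.
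\end{abstract}

\section{Introduction}

The geometry of the Schramm--Loewner evolution $\mathrm{SLE}_\kappa$ is governed by the diffusivity $\kappa$ of its driving Brownian motion. Rohde and Schramm \cite{RS} showed that its hulls are simple arcs exactly when $\kappa\le4$, and Beffara \cite{Be} proved that its trace has dimension $\min(2,1+\kappa/8)$.

When the driver is a L\'evy process, the growth remains Markovian but it branches, since each jump moves the tip to another point of the boundary. This model was proposed by Rushkin, Oikonomou, Kadanoff and Gruzberg \cite{ROKG}. Guan and Winkel \cite{GW} proved that adding a symmetric stable process to the Brownian motion does not move the transition: the hulls have zero area if and only if $\kappa\le4$. For symmetric stable drivers, Chen and Rohde \cite{CR} constructed a c\`adl\`ag trace and showed that the hulls have dimension one (see also the preprint \cite{Gu}). The most general results are due to Peltola and Schreuder \cite{PS}. They construct the trace when $\kappa>8$, and when $\kappa<8$ under an Ahlfors regularity assumption on the L\'evy measure. They also prove that the boundary of the hull has dimension less than $2$ when $\kappa\ne4$. To describe the questions left open, we fix some terminology.

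\begin{definition}[Loewner chain]
Let $W$ be a real c\`adl\`ag function with $W_0=0$, and let $\HH$ be the upper half-plane. For $z\in\overline\HH\setminus\{0\}$, let $g_t(z)$ solve
\[
 \partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\]
up to the \emph{swallowing time} $\tau(z)$, the first time at which $g_t(z)-W_t$ or its left limit vanishes. The map $g_t$ sends $H_t=\{z\in\HH:\tau(z)>t\}$ conformally onto $\HH$. Its inverse is denoted by $f_t$, and $K_t=\HH\setminus H_t$ is the \emph{hull}.
\end{definition}

\begin{definition}
The hulls are \emph{trees} if, for every $t$, any two points of $K_t\cup\R$ are joined by exactly one simple arc in this set. They are \emph{simply traced} if there is an injective left-continuous function $\eta^*:(0,\infty)\to\HH$ such that $K_t=\eta^*((0,t])$ for every $t$.
\end{definition}

The first part of Conjecture~1 in \cite{GW} predicts that both properties hold for every L\'evy driver with $\kappa\le4$. The reason to expect this is that a L\'evy process looks like its Brownian component at small scales. The convergence can however be arbitrarily slow, and the estimates available for stable jumps say nothing about that situation.

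A similar difficulty appeared in the multifractal analysis of L\'evy processes. Jaffard \cite{Ja} computed their spectrum of singularities under the condition
\begin{equation}\label{eq:jaffard}
 \sum_{j\ge1}2^{-j}\sqrt{C_j\log(1+C_j)}<\infty,
\end{equation}
where $C_j$ is the intensity of jumps with size in $(2^{-j-1},2^{-j}]$. Balan\c{c}a \cite[Section 2.1]{Ba} removed this condition by cutting the jumps at a threshold tied to the scale of observation. Below the threshold, the compensated jumps are controlled by a martingale estimate which asks no regularity of the L\'evy measure. Above it, they are sparse and can be followed one at a time.

In this paper, we carry that decomposition over to the Loewner flow, taking as threshold the current distance between a point and the driver. At $\kappa=4$, each of the two parts causes a transition. The jumps above the threshold decide whether the hulls are simply traced. Those below it add their variance to $\kappa$, and the accumulation of this effect over scales decides whether loops are closed. This is the subject of Section~\ref{sec:hulls}. In Section~\ref{sec:dim}, we compute the dimension of the trace.

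\subsection{Statement of the main results}

From now on, $W$ is a real L\'evy process with Brownian component $\sqrt\kappa B$, L\'evy measure $\pi$ and arbitrary drift. We set
\[
 V(r)=\int_{|v|\le r}v^2\,\pi(\dd v),
\]
so that $V(r)\to0$ as $r\to0$. The phases are determined by the two integrals
\begin{equation}\label{eq:tests}
 \mathcal A=\int_0^1V(r)\frac{\dd r}{r}=\int_{|v|\le1}v^2\log\frac1{|v|}\,\pi(\dd v),
 \qquad
 \mathcal I=\int_0^1\exp\Bigl(-\int_r^1\frac{V(s)}{4+V(s)}\frac{\dd s}{s}\Bigr)\frac{\dd r}{r}.
\end{equation}
Note that $\mathcal A<\infty$ implies $\mathcal I=\infty$, so the three cases below are disjoint and cover all L\'evy processes with $\kappa\le4$.

\begin{theorem}\label{th:phases}
The following statements hold with probability one.
\begin{enumerate}
\item[(i)] If $\kappa<4$, or if $\kappa=4$ and $\mathcal A<\infty$, the hulls are trees and are simply traced. Moreover, $\overline{K_t}\cap\R$ is finite for every $t$.
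\item[(ii)] If $\kappa=4$, $\mathcal A=\infty$ and $\mathcal I=\infty$, the hulls are trees but are not simply traced.
\item[(iii)] If $\kappa=4$ and $\mathcal I<\infty$, then $K_t$ has non-empty interior for every $t>0$. The hulls are neither trees nor simply traced.
\end{enumerate}
\end{theorem}

All three phases occur at $\kappa=4$. If $V(r)=a(\log1/r)^{-q}$ for small $r$, with $a,q>0$, we are in case (i) when $q>1$, in case (ii) when $q=1$ and $a\le4$, and in case (iii) otherwise. In particular, the conjecture fails even for symmetric L\'evy measures with a density.

\begin{remark}
Condition \eqref{eq:jaffard} implies $\sum_j4^{-j}C_j\log(1+C_j)<\infty$, hence $\sum_jj4^{-j}C_j<\infty$, which is $\mathcal A<\infty$. The two new phases therefore belong to the class of L\'evy measures reached in \cite{Ba} but not in \cite{Ja}. They also lie outside the assumption of \cite{PS}, which forces $V$ to decay polynomially.
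\end{remark}

Our second result concerns the \emph{trace} $\gamma(t)=\lim_{y\downarrow0}f_t(W_t+iy)$. Since we need it for arbitrary $\pi$, we check in Proposition~\ref{prop:trace} that it exists and is c\`adl\`ag when $\kappa<8$. In contrast with the topology, its dimension does not depend on the jumps.

\begin{theorem}\label{th:dim}
Suppose $\kappa<8$. Then, with probability one, $\dimH\gamma([0,t])=1+\kappa/8$ for every $t>0$.
\end{theorem}

This extends the results of \cite{Be}, where $\pi=0$, and of \cite{CR}, where $W$ is symmetric stable. The proof uses Beffara's theorem.

\begin{corollary}\label{cor:dim}
If $\kappa<8$, then with probability one $\dimH\partial K_t\le1+\kappa/8$ for all $t$. In cases (i) and (ii) of Theorem~\ref{th:phases}, $\dimH K_t=1+\kappa/8$ for all $t>0$.
\end{corollary}

For $\kappa=4$, the corollary confirms the expectation, stated in the introduction of \cite{PS}, that $\partial K_t$ has dimension less than $2$ and zero area.

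\section{L\'evy--Loewner hulls}\label{sec:hulls}

We assume $\kappa<8$ throughout. On a bounded time interval, $W$ coincides with high probability with the process obtained by deleting its jumps larger than some $J\ge1$, and this deletion does not affect \eqref{eq:tests}. We may therefore suppose that $\pi$ is carried by $[-J,J]$. We let $b$ be such that $W_t-bt$ is a martingale. The letters $c,C$ stand for positive constants whose values may vary.

For a finite stopping time $\sigma$, a superscript $\sigma$ refers to the chain driven by $W^\sigma_u=W_{\sigma+u}-W_\sigma$. This \emph{shifted chain} is a copy of the original one, independent of the past, and
\begin{equation}\label{eq:shift}
 f_{\sigma+u}(W_\sigma+z)=f_\sigma\bigl(W_\sigma+f^\sigma_u(z)\bigr).
\end{equation}

We use two deterministic estimates; see \cite{Po} for the facts on conformal maps.

\smallskip\noindent\textbf{(D1)} Suppose $u-s\le\omega^2$ and $|W-x|\le\omega$ on $[s,u)$. Outside the disc $B(x,2\omega)$, trajectories move at speed at most $2/\omega$. Hence $r\mapsto\max(|g_r(z)-x|,2\omega)$ varies by at most $2\omega$ on $[s,u]\cap[0,\tau(z))$. In particular, $K_t$ is bounded and shrinks to $0$ as $t\downarrow0$, and $f_t$ is bounded on bounded sets.

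\smallskip\noindent\textbf{(D2)} If $\im z=y$, then $|f_t''(z)|\le4|f_t'(z)|/y$, $y|f_t'(z)|\le\im f_t(z)$ and $\partial_tf_t(z)=-2f_t'(z)/(z-W_t)$. Combining these with Koebe's distortion theorem gives the following. If $\im z=\im z'=y$, $|z-z'|\le Ay$ with $A\ge2$, and $|t-t'|\le y^2$, then
\[
 |f_t'(z)|\le A^C|f_{t'}'(z')|,\qquad |f_t(z)-f_{t'}(z')|\le A^Cy|f_{t'}'(z')|,
\]
and the hyperbolic distance in $\HH$ between $f_t(z)$ and $f_{t'}(z')$ is at most $C\log A$.

\subsection{Derivative estimates and trace}

The first lemma is the simplest instance of the decomposition of jumps.

\begin{lemma}\label{lem:cut}
Let $r\in[1,2)$ and $\theta>0$. There is $C$ such that for all $z\in\HH$, the function $F(v)=|z+v|^r$ satisfies
\[
 |bF'(0)|+\int|F(v)-F(0)-vF'(0)|\,\pi(\dd v)\le(\theta|z|^{-2}+C)\,|z|^r .
\]
\end{lemma}

\begin{proof}
The integrand is at most $C|z|^{r-2}v^2$ when $|v|\le|z|/2$, and at most $C|v|^r$ otherwise. The left side is thus bounded by
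\[
 C|z|^{r-2}\Bigl(|z|+V(|z|)+\int_{|v|>|z|/2}v^2\bigl(|z|/|v|\bigr)^{2-r}\pi(\dd v)\Bigr).
\]
The bracket tends to $0$ with $|z|$ by dominated convergence, and it is $O(|z|^2)$ when $|z|$ is bounded below.
\end{proof}

For $y\in(0,1]$, write
\[
 p_t(y)=f_t(W_t+iy),\qquad \ell_t(y)=y|f_t'(W_t+iy)|,
\]
so that $\ell_t(y)\le\im p_t(y)\le|p_t(y)|$. Fix $1<r<\min(2,8/\kappa)$ and set
\[
 \lambda=r+\frac{\kappa r(2-r)}8,\qquad \mu_r=2+(r-1)\Bigl(2-\frac{\kappa r}4\Bigr).
\]
Since $\mu_r>2$ and $\mu_r-\lambda=r-\kappa r^2/8>0$, we can choose $\mu$ with $\max(2,\lambda)<\mu<\mu_r$. Define
\[
 M_t(y)=\ell_t(y)^\lambda\,(\im p_t(y))^{\mu-\lambda-r}\,|p_t(y)|^r .
\]
The next lemma perturbs the reverse flow martingale of \cite{RS}, in the form given by Lawler \cite{La}.

\begin{lemma}\label{lem:moment}
For all $t>0$ and $y\in(0,1]$, $\EE M_t(y)\le e^{Ct}y^\mu$. Moreover, for each $t>0$,
\[
 \lim_{\eps\to0}\limsup_{y\to0}\PP(\im p_t(y)<\eps)=0 .
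\]
\end{lemma}

\begin{proof}
The process $\widetilde W_u=W_t-W_{(t-u)-}$, $u\le t$, has the law of $W$, and we work in its filtration. Let $Z_u=g_{t-u}(p_t(y))-W_{(t-u)-}$, $Y_u=\im Z_u$ and $D_u=|(g_{t-u}\circ f_t)'(W_t+iy)|$. Almost surely, $Z_0=iy$ and $Z_t=p_t(y)$. With $\xi=1/Z$,
\[
 \dd Z=-2\xi\,\dd u+\dd\widetilde W,\qquad \dd\log Y=2|\xi|^2\dd u,\qquad \dd\log D=2\re(\xi^2)\,\dd u .
\]
Put $\chi=(\im\xi)^2$, so that $\re(\xi^2)=|\xi|^2-2\chi$ and $(\re\xi)^2=|\xi|^2-\chi$. Consider $N=D^\lambda Y^{\mu-\lambda-r}|Z|^r$. By It\^o's formula, the flow and the Brownian part contribute to the drift of $N$ the amount
\[
 N\Bigl[\bigl(2\mu-4r-\tfrac{\kappa r}2+\tfrac{\kappa r^2}2\bigr)|\xi|^2+\bigl(4r+\kappa r-\tfrac{\kappa r^2}2-4\lambda\bigr)\chi\Bigr]=-2(\mu_r-\mu)N|\xi|^2 .
\]
By Lemma~\ref{lem:cut}, $b$ and the jumps add at most $N((\mu_r-\mu)|\xi|^2+C)$. Hence $e^{-Cu}N_u$ is a positive supermartingale. As $N_0=y^{\mu-\lambda}$ and $M_t(y)=y^\lambda N_t$, the first claim follows.

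In the same way, Lemma~\ref{lem:cut} with exponent $1$ shows that the drift of $|Z|$ is at most $-|Z|^{-1}+(4+\kappa/2)|Z|\chi+C|Z|$. Since $|Z|\chi\le Y|\xi|^2=\frac12\dd Y/\dd u$, the process
\[
 e^{-Cu}|Z_u|+\int_0^ue^{-Cs}|Z_s|^{-1}\dd s-(2+\kappa/4)Y_u
\]
is a local supermartingale. For $y<\eps$, we stop it when $Y$ reaches $\eps$. By (D1), $\sup_u|Z_u|$ is bounded by a finite random variable $R$ which does not depend on $y$. We obtain $\EE[R^{-1}\ind\{Y_t<\eps\}]\le C_t(y+\eps)$, and the second claim follows.
\end{proof}

We write $\eta(t)=\gamma(t-)$ for $t>0$, and $\Gamma_t$ for the closure of $\gamma([0,t])$.

\begin{proposition}\label{prop:trace}
With probability one, the following hold.
\begin{enumerate}
\item[(a)] As $y\to0$, $p_t(y)$ converges to a c\`adl\`ag function $\gamma(t)$, locally uniformly in $t$.
\item[(b)] For all $t$, every $z\in\HH\cap\partial H_t$ is equal to $\eta(\tau(z))$. The domain $H_t$ is the unbounded component of $\HH\setminus\eta((0,t])$, and also of $\HH\setminus\Gamma_t$.
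\item[(c)] For all $t$, $\dimH\Gamma_t\le1+\kappa/8$. If $\kappa=4$, then $\Gamma_t\cap\R$ has zero Lebesgue measure.
\end{enumerate}
Furthermore, $\PP(\gamma(t)\in\HH)=1$ for each $t>0$.
\end{proposition}

\begin{proof}
(a) Fix $T>0$. For $y=2^{-j}$, let $t_{j,0}=0$ and
\[
 t_{j,k+1}=\inf\{t>t_{j,k}:|W_t-W_{t_{j,k}}|>y\}\wedge(t_{j,k}+y^2).
\]
By Doob's inequality, $\EE[t_{j,k+1}-t_{j,k}\mid\mathcal F_{t_{j,k}}]\ge cy^2$. By (D2), $M_t(y)$ is comparable to $M_{t_{j,k}}(y)$ for $t\in[t_{j,k},t_{j,k+1})$. Therefore
\[
 \EE\sum_{k:\,t_{j,k}\le T}M_{t_{j,k}}(y)\le Cy^{-2}\int_0^{T+1}\EE M_t(y)\,\dd t\le Cy^{\mu-2},
\]
and for $0<\delta<(\mu-2)/\mu$, almost surely,
\begin{equation}\label{eq:sum}
 \sum_j2^{j\delta\mu}\sum_{k:\,t_{j,k}\le T}M_{t_{j,k}}(2^{-j})<\infty .
\end{equation}
Since $M\ge\ell^\mu$, this bound, (D2) and Koebe's theorem yield
\begin{equation}\label{eq:holder}
 \sup_{t\le T}\ell_t(y)\le C(\omega)\,y^\delta,\qquad 0<y\le1 .
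\end{equation}
Thus the c\`adl\`ag functions $t\mapsto p_t(y)$ converge uniformly on $[0,T]$, and $\eta(t)=\lim_{y\to0}f_t(W_{t-}+iy)$. The last assertion of the proposition now follows from Lemma~\ref{lem:moment}.

(b) We adapt \cite[Theorem 4.1]{RS}. Neither $\gamma(t)$ nor $\eta(t)$ belongs to $H_t$, because $g_t(H_t)=\HH$. Suppose first that $z\in\HH\cap\partial H_t$ is the endpoint of a segment $[w,z)\subset H_t$, and let $u=\tau(z)\in(0,t]$. For $s<u$, put $\omega=\max(\sqrt{u-s},\sup_{[s,u)}|W-W_{u-}|)$. By (D1), $|g_s(z)-W_{u-}|\le4\omega$. Again by (D1), $|g_u(z')-W_{u-}|\le7\omega$ for all $z'\in[w,z)$ close to $z$. As $\omega\to0$ when $s\uparrow u$, the curve $g_u([w,z))$ ends at $W_{u-}$. Lindel\"of's theorem gives $z=\eta(u)$.

Such points are dense in $\HH\cap\partial H_t$, so this set lies in the closure of $\eta((0,t])$. Now let $z\in\HH\cap\partial H_t$ be arbitrary and $u=\tau(z)$. Then $z\in\partial H_u$, and hence $z\in\eta((0,u])\cup\gamma([0,u))$. Since $z\in H_s$ for all $s<u$, only $z=\eta(u)$ is possible. Finally, $H_t$ is connected, is disjoint from $\Gamma_t$ and has bounded complement in $\HH$, which proves (b).

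(c) Fix $t\le T$. By \eqref{eq:holder}, the positive sequence $2^{j\delta/2}\ell_t(2^{-j})$ tends to $0$, so infinitely many of its terms dominate all the later ones. For these indices, summation over the smaller dyadic scales gives
\begin{equation}\label{eq:record}
 |\gamma(t)-p_t(2^{-j})|\le C\,\ell_t(2^{-j}),
\end{equation}
where $C$ depends only on $\delta$. By (D2), $\gamma(t)$ then belongs to infinitely many of the discs with centre $p=p_{t_{j,k}}(2^{-j})$ and radius $C\ell$, where $\ell=\ell_{t_{j,k}}(2^{-j})$.

For the discs with $\im p\ge c$, we have $M\ge c'\ell^\lambda$. Thus \eqref{eq:sum} gives $\dimH(\gamma([0,T])\cap\HH)\le\lambda$, and $\lambda\to1+\kappa/8$ as $r\downarrow1$. For the discs which meet $\R$ and have $|p|\ge c$, we have $\im p\le C\ell$, hence $M\ge c'\ell^{\mu-r}$. Thus $\dimH(\gamma([0,T])\cap\R)\le\mu-r$, which is less than $3/4$ when $\kappa=4$ and $r=3/2$. It remains to note that $\Gamma_T\setminus\gamma([0,T])$ is countable.
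\end{proof}

We shall use one deterministic result of Peltola and Schreuder \cite[Proposition 1.2]{PS}: if $\gamma$ is c\`adl\`ag and $H_t$ is, for every $t$, the unbounded component of the complement in $\HH$ of its left-continuous version on $[0,t]$, then each $\partial H_t$ is locally connected. By Carath\'eodory's theorem, every $f_t$ therefore extends continuously to $\overline\HH$. Together with \eqref{eq:shift}, this gives
\begin{equation}\label{eq:shifttrace}
 \gamma(\sigma+u)=f_\sigma(W_\sigma+\gamma^\sigma(u)),\qquad \eta(\sigma+u)=f_\sigma(W_\sigma+\eta^\sigma(u)).
\end{equation}

\subsection{Flow of boundary points}

For real $x\ne0$, the process $X_t(x)=g_t(x)-W_t$ has, until $\tau(x)$, the generator
\[
 LF(x)=\Bigl(\frac2x-b\Bigr)F'(x)+\frac\kappa2F''(x)+\int\bigl(F(x-v)-F(x)+vF'(x)\bigr)\pi(\dd v).
\]
As in \cite{GW}, we study it through super- and subharmonic functions. It\^o's formula is applied up to the exit time of a bounded set away from $0$. The test function has an absolutely continuous derivative near this set and is locally bounded elsewhere. Functions which are not $C^2$ near the set are used only when $\kappa>0$, in which case the formula remains valid and $X$ spends no time in null sets \cite[Chapter IV]{Pr}.

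We begin with the transition caused by the jumps below the threshold.

\begin{lemma}\label{lem:swallow}
Suppose $\kappa=4$. If $\mathcal I=\infty$, then $\PP(\tau(x)<\infty)=0$ for every real $x\ne0$. If $\mathcal I<\infty$, then $\PP(\tau(x)<t)\to1$ as $x\to0$, for every $t>0$.
\end{lemma}

\begin{proof}
Set
\[
 \beta=\frac V{4+V},\qquad \varphi(r)=\exp\int_1^r\beta(s)\frac{\dd s}s,\qquad F_0(x)=\int_{|x|}^1\varphi(s)\frac{\dd s}s ,
\]
so that $F_0(0)=\mathcal I$. The function $\varphi$ is non-decreasing and $\varphi(r)/r$ is non-increasing. Write $r=|x|$. Almost everywhere, $F_0''(x)=(1-\beta(r))\varphi(r)r^{-2}$, and therefore
\begin{equation}\label{eq:scale}
 \frac2xF_0'(x)+\frac{4+V(r)}2F_0''(x)=0 .
\end{equation}

We cut the jumps at $r/2$. For $|v|\le r/2$, Taylor's formula gives
\[
 \Bigl|F_0(x-v)-F_0(x)+vF_0'(x)-\frac{v^2}2F_0''(x)\Bigr|\le C\,\frac{\varphi(r)}{r^2}\,v^2\Bigl(\frac{|v|}r+V(2r)-V(r/2)\Bigr).
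\]
For $|v|>r/2$, the two monotonicity properties of $\varphi$ give
\[
 |F_0(x-v)-F_0(x)|+|vF_0'(x)|\le\varphi(r)\Bigl(\frac{2|v|}r+\log^+\frac r{|r-|v||}\Bigr).
\]
In view of \eqref{eq:scale}, it follows that $|LF_0(x)|\le\eps(r)\varphi(r)r^{-2}$ almost everywhere, where
\[
 \eps(r)=C\Bigl(r+V(2r)-V(r/2)+\int\psi(|v|/r)\,v^2\pi(\dd v)\Bigr).
\]
Here $\psi(s)=s$ for $s\le1/2$, and $\psi(s)=s^{-1}+s^{-2}\log^+(1/|1-s|)$ for $s>1/2$. The function $\eps$ may be unbounded. However $\int_0^\infty\psi(s)\,\dd s/s<\infty$, so by Fubini's theorem
\[
 E(r)=\int_0^r\eps(s)\frac{\dd s}s<\infty\qquad\text{for every }r>0 .
\]

The Brownian component allows us to absorb this error by a change of scale. Let
\[
 F_\pm(x)=\int_{|x|}^1e^{\pm E(s)}\varphi(s)\frac{\dd s}s .
\]
Since $E$ is non-decreasing, $F_+(x')-F_+(x)\le e^{E(r)}(F_0(x')-F_0(x))$ for every $x'$. Moreover $F_+'=e^EF_0'$ and $F_+''=e^E(F_0''-\eps\varphi r^{-2})$. Hence
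\begin{equation}\label{eq:concave}
 LF_+\le e^E\bigl(LF_0-2\eps\varphi r^{-2}\bigr)\le0 .
\end{equation}
The same computation with reversed inequalities gives $LF_-\ge0$.

Suppose $\mathcal I=\infty$, so that $F_+(0)=\infty$. Stop $X$ when it leaves $\{1/n<|x|<R\}$. For $N>F_+(1/n)$, we have $L(F_+\wedge N)\le0$ on this set, and the stopped process stays in $[-R-J,R+J]$. The probability of leaving through $[-1/n,1/n]$ is thus at most
\[
 \frac{F_+(x)-F_+(R+J)}{F_+(1/n)-F_+(R+J)},
\]
which tends to $0$ as $n\to\infty$. As $X$ is bounded on bounded time intervals by (D1), letting $R\to\infty$ shows that $\tau(x)=\infty$ almost surely.

Suppose $\mathcal I<\infty$. The function $G=F_-(0)-F_-$ is continuous, increases with $|x|$, and satisfies $G(0)=0$ and $LG\le0$. So $X$ leaves $(-R,R)$ before $\tau(x)$ with probability at most $G(x)/G(R)$. Next, let $q(x)=\min(x^2,4R^2)$. For $0<|x|<R$,
\[
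 Lq(x)\ge8-2|b|R-3R\int_{|v|>R}|v|\,\pi(\dd v),
\]
which is at least $4$ for small $R$. The mean time before $X$ is swallowed or leaves $(-R,R)$ is then at most $R^2$. Consequently $\PP(\tau(x)\ge t)\le G(x)/G(R)+R^2/t$. We let $x\to0$ and then $R\to0$.
\end{proof}

We turn to the jumps above the threshold. A jump of $W$ at time $u\le\tau(x)$ is \emph{long} for $x$ if $|\Delta W_u|>|X_{u-}(x)|/2$. Let $\vartheta(x)\in(0,\infty]$ be the time of the first long jump. We also put
\[
 \eps_1(x)=x\Bigl(|b|+\int_{|v|>x/2}|v|\,\pi(\dd v)\Bigr),\qquad x>0 .
\]
This function tends to $0$ with $x$, and $\int_0^1\eps_1(x)\,\dd x/x<\infty$.

\begin{lemma}\label{lem:rare}
Assume case (i) of Theorem~\ref{th:phases}. For each real $x\neq0$, almost surely, $X(x)$ is bounded away from $0$ on $[0,\vartheta(x)\wedge t)$ for every $t$. Furthermore, $\sup_{x\ne0}\PP(\vartheta(x)\le\delta)\to0$ as $\delta\to0$.
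\end{lemma}

\begin{proof}
By symmetry, take $x>0$. We stop $X$ at $\vartheta(x)$ and suppress its jump at that time. Until then, the resulting process has the generator
\[
 L^\circ F(x)=\Bigl(\frac2x-b+\int_{|v|>x/2}v\,\pi(\dd v)\Bigr)F'(x)+\frac\kappa2F''(x)+\int_{|v|\le x/2}\bigl(F(x-v)-F(x)+vF'(x)\bigr)\pi(\dd v).
\]
We claim that, for some $x_0\in(0,1]$, there is a decreasing function $F\ge0$ on $(0,2]$ with $F(0+)=\infty$ and $L^\circ F\le0$ on $(0,x_0)$.

If $\kappa<4$, we take $F(x)=x^{-\theta}$ with $\theta>0$ and $\kappa(1+\theta)<4$. Indeed,
\[
 L^\circ F(x)\le\theta x^{-\theta-2}\bigl(\tfrac\kappa2(1+\theta)-2+\eps_1(x)+CV(x)\bigr).
\]
If $\kappa=4$, then $L^\circ(-\log)(x)\le\eps_2(x)x^{-2}$ with $\eps_2=\eps_1+2V$. The assumption $\mathcal A<\infty$ makes $E_2(r)=\int_0^r\eps_2(s)\,\dd s/s$ finite. As in \eqref{eq:concave}, $F(x)=\int_x^2e^{E_2(s)}\dd s/s$ has the required properties.

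It follows that the stopped process cannot reach $0$ during a stay in $(0,x_0)$. Each passage from $x_0$ down to $x_0/2$ requires an increase of $W$ by $x_0/2$, so there are finitely many of them in bounded time. This proves the first assertion.

Decrease $x_0$ so that $L^\circ(x^2)\ge2$ on $(0,x_0)$. Let $\rho$ be the minimum of $\vartheta(x)$ and the first time $X\ge x_0$, and let $a\le x_0/4$. From a point of $(0,a]$, the mean time needed to exceed $2a$ or to reach $\rho$ is at most $9a^2/2$. From a point above $2a$, the probability of returning to $(0,a]$ before $\rho$ is at most $F(2a)/F(a)$. Hence, uniformly in $x$,
\[
 \EE\int_0^\rho\ind\{X_u\le a\}\,\dd u\le\frac{5a^2F(a)}{F(a)-F(2a)}\le Ca^2h(a),
\]
where $h=1$ if $\kappa<4$, and $h(a)=1+\log^+(1/a)$ if $\kappa=4$. By the compensation formula,
\[
 \PP(\vartheta(x)=\rho\le\delta)\le\int\pi(\dd v)\,\EE\int_0^{\rho\wedge\delta}\ind\{X_u<2|v|\}\,\dd u\le\int\min\bigl(\delta,Cv^2h(|v|)\bigr)\pi(\dd v)
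\]
for $\delta\le1$. The right side tends to $0$ with $\delta$, by dominated convergence. Finally, once $X\ge x_0$, no long jump occurs while the oscillation of $W$ stays below $x_0/4$. This lasts longer than $\delta$ with probability tending to one.
\end{proof}

When $\mathcal A=\infty$, the opposite behaviour takes place.

\begin{lemma}\label{lem:cross}
Suppose $\kappa=4$ and $\int_{(0,1]}v^2\log(1/v)\,\pi(\dd v)=\infty$. For $x>0$, let $\vartheta_0(x)$ be the minimum of $\tau(x)$ and the first time $X(x)<0$. Then $\PP(\vartheta_0(x)\le\delta)\to1$ as $x\downarrow0$, for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $R\in(0,1]$, and let $\rho$ be the minimum of $\vartheta_0(x)$ and the first time $X\ge R$. Set
\[
 \alpha(x)=\PP(\rho<\infty,\ X_\rho\ge R),\qquad U_x(a)=\EE\int_0^\rho\ind\{X_u\le a\}\,\dd u .
\]
At most one jump with $\Delta W_u\ge X_{u-}$ occurs up to time $\rho$. The compensation formula thus gives
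\begin{equation}\label{eq:one}
 \int_{v>0}U_x(v)\,\pi(\dd v)\le1 .
\end{equation}

To bound $U_x$ from below, let $m(s)=\exp(-\int_0^s\eps_1(u)\,\dd u/u)$. For $a<R$, define
\[
 F_a(x)=\int_0^xm(s)\min(s^{-1},sa^{-2})\,\dd s\quad(x>0),\qquad F_a(x)=0\quad(x\le0).
\]
This function is $C^1$, non-decreasing and concave on $[a,\infty)$. It satisfies $F_a''\le a^{-2}$ and $F_a'(x)\le|x|a^{-2}$, so that $LF_a\le Ca^{-2}$ on $(0,2a]$.

For $x>2a$, we have $2F_a''+2F_a'/x=-2\eps_1m/x^2$. By concavity, the jumps with $v\le x/2$ contribute a non-positive amount to $LF_a$. The remaining jumps and $b$ contribute at most $\eps_1m/x^2$. Hence $LF_a\le0$ on $(2a,\infty)$. For $x\le a$, It\^o's formula now yields
\[
 \alpha(x)\,m(1)\log(R/a)\le\tfrac12+Ca^{-2}U_x(2a).
\]
If $\alpha(x)$ stayed bounded below along a sequence $x\downarrow0$, there would be $c,v_0>0$ with $U_x(v)\ge cv^2\log(1/v)$ for $2x\le v\le v_0$ along that sequence. This contradicts \eqref{eq:one}, so $\alpha(x)\to0$.

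Before $\vartheta_0(x)$, we have $X_u\ge-W_u$. Therefore $\PP(\vartheta_0(x)>\delta)\le\alpha(x)+\PP(\inf_{[0,\delta]}W>-R)$. The last probability tends to $0$ with $R$, because $\kappa>0$.
\end{proof}

\subsection{Topology of the hulls}

We first relate the interior of the hull to the flow on the real line.

\begin{lemma}\label{lem:bubble}
With probability one, the following hold for all $t>0$.
\begin{enumerate}
\item[(a)] If $K_t$ has non-empty interior, then all points of some disc are swallowed at the same time. Moreover, for some rational $s\ge0$, the chain shifted at $s$ swallows all points of a real interval by a finite time.
\item[(b)] If $x\in\R\setminus\{0\}$ and $\tau(x)<t$, then $x\in\overline{K_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The compact set $\Gamma_t$ has empty interior, so $K_t\setminus\Gamma_t$ contains a disc. By Proposition~\ref{prop:trace}(b), all its points have the same swallowing time $u\in(0,t]$. Let $z_0$ be its centre. Choose a closed disc $D$ centred at $\eta(u)$ with $z_0\notin D$, and a rational $s<u$ with $\eta((s,u])\subset D$. Any connected subset of $H_s\setminus D$ containing $z_0$ avoids $\eta((0,u])$, and hence lies in $K_u$.

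Follow the ray from $z_0$ pointing away from $\eta(u)$. As $K_u$ is bounded, the ray meets $\partial H_s$ at a first point $z_1\notin D$. The curve $g_s([z_0,z_1))$ ends at a real point $x$ with $f_s(x)=z_1$. By continuity, $f_s$ maps a half-disc centred at $x$ into $H_s\setminus D$, and thus into $K_u$. The shifted chain therefore swallows a half-disc by time $u-s$. By continuous dependence on the initial condition, it also swallows the real points of its diameter.

(b) Suppose that $B(x,r)\cap\HH\subset H_t$. For $u\le t$, the map $g_u$ extends by reflection to a univalent function on $B(x,r)$. Since $\im g_u(x+ir/2)\ge\im g_t(x+ir/2)>0$, Koebe's theorems give $c>0$ such that $g_u(B(x,r))\supset B(g_u(x),c)$ for all $u\le t$. For $u<t$, the sets $W_u+K^u_h$ are non-empty and shrink to $W_u$ as $h\downarrow0$. Hence $W_u\notin g_u(B(x,r))$. It follows that $|g_u(x)-W_u|\ge c$ for all $u<t$, and so $\tau(x)\ge t$.
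\end{proof}

The next lemma contains the main step for the first phase.

\begin{lemma}\label{lem:simple}
In case (i) of Theorem~\ref{th:phases}, almost surely $\eta(t)\in\HH$ for all $t>0$, and only finitely many real points are swallowed in any bounded time interval.
\end{lemma}

\begin{proof}
Real trajectories keep their order, so $\vartheta(x)$ is non-decreasing in $|x|$ on each half-line. By Lemma~\ref{lem:rare}, $\Theta=\inf_{x\ne0}\vartheta(x)$ is an almost surely positive stopping time. For $u\le\Theta$, let $O^+_u=\lim_{x\downarrow0}g_u(x)$ and $O^-_u=\lim_{x\uparrow0}g_u(x)$. By monotone convergence,
\[
 O^\pm_u=\int_0^u\frac{2\,\dd s}{O^\pm_s-W_s}.
\]
In particular, $O^+_s>W_s$ for almost every $s<\Theta$. By right-continuity, this holds at arbitrarily small rational times $s$. From such a time on, $O^+-W$ is a real trajectory of the chain shifted at $s$, and it has no long jump before $\Theta$. By Lemma~\ref{lem:rare} and symmetry,
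\begin{equation}\label{eq:gap}
 \inf_{s\le u<t}\min(O^+_u-W_u,\;W_u-O^-_u)>0\qquad\text{for all }0<s<t\le\Theta,\ t<\infty .
\end{equation}

We show that $\eta(t)\in\HH$ for $0<t\le\Theta$. For each $\delta>0$, the events $\{\Theta^{1/n}>\delta\}$ occur for infinitely many $n$ with probability at least $\PP(\Theta>\delta)$. So almost surely there are $\delta>0$ and rationals $s_n\downarrow0$ with $\Theta^{s_n}>\delta$. By Proposition~\ref{prop:trace}, also $\gamma(s_n)\in\HH$.

Suppose that $\eta(t)\in\R$ for some $t\in(0,\Theta]$, and decrease $\delta$ so that $\delta<t$. Consider the trajectories $z^y_u=g_u(f_t(W_{t-}+iy))$, $u\le t$. For $s_n<\delta$, the point $z^y_{s_n}$ converges as $y\to0$ to $q_{s_n}=W_{s_n}+\eta^{s_n}(t-s_n)$, and $f_{s_n}(q_{s_n})=\eta(t)$. Hence $q_{s_n}$ is real. It differs from $W_{s_n}$, since $f_{s_n}(W_{s_n})=\gamma(s_n)\in\HH$. As $\Theta^{s_n}>\delta$, the real trajectory issued from $q_{s_n}$ stays on one side of $W$, and away from it, during $[s_n,\delta]$. It is therefore the limit of $z^y$ on this interval.

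Letting $n\to\infty$, we obtain a real solution $q$ of Loewner's equation on $(0,\delta]$ which stays on one side of $W$, say the right side. The distance between two solutions on the same side is non-increasing, and $\liminf_{u\to0}(q_u-O^+_u)\ge0$. Hence $q\ge O^+$. By \eqref{eq:gap}, $q$ then extends up to time $t$ while staying away from $W$, and $z^y_t\to q_t\ge O^+_t>W_{t-}$. This contradicts $z^y_t=W_{t-}+iy$.

To conclude, define $\Theta_0=0$ and $\Theta_{n+1}=\Theta_n+\Theta^{\Theta_n}$. The increments are independent, identically distributed and positive, so $\Theta_n\to\infty$. For $t\in(\Theta_n,\Theta_{n+1}]$, the previous step and \eqref{eq:shifttrace} give $\eta(t)\in f_{\Theta_n}(\HH)\subset\HH$. By \eqref{eq:gap}, the only real point which can be swallowed during $[\Theta_n,\Theta_{n+1})$ is one whose image at time $\Theta_n$ equals $W_{\Theta_n}$, and there is at most one such point.
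\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:phases}]
\emph{Trees in cases (i) and (ii).} By Lemma~\ref{lem:simple} in case (i), and by Lemma~\ref{lem:swallow} at rational points in case (ii), no chain shifted at a rational time swallows a real interval. By Lemma~\ref{lem:bubble}(a), every $K_t$ has empty interior. Thus $K_t\cup\R=\partial H_t=f_t(\R)$, which is arcwise connected. Two distinct arcs with the same endpoints would contain a Jordan curve. The inside of this curve would be disjoint from the unbounded connected set $H_t$, and hence contained in $K_t$. So the hulls are trees. Proposition~\ref{prop:trace}(b) also gives
\begin{equation}\label{eq:hull}
 K_t=\eta((0,t])\cap\HH,\qquad z=\eta(\tau(z))\quad\text{for all }z\in K_t .
\end{equation}

\emph{Case (i).} By Lemma~\ref{lem:simple}, $\eta$ takes its values in $\HH$. Let $0<t'<t$, and choose a rational $s\in(t',t)$. The same lemma for the chain shifted at $s$ gives $\eta(t)\in H_s$, whereas $\eta(t')\notin H_s$. Hence $\eta$ is injective, and by \eqref{eq:hull} the hulls are simply traced. A non-zero real point of $\overline{K_t}$ is swallowed by time $t$, so $\overline{K_t}\cap\R$ is finite.

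\emph{Case (ii).} Replacing $W$ by $-W$ if necessary, we may apply Lemma~\ref{lem:cross}. Call a jump time $u$ \emph{grounded} if $f_u$ maps a real neighbourhood of $W_u$ into $\R$. Fix $x>0$. Since $\tau(x)=\infty$ almost surely, $u=\vartheta_0(x)$ is, when finite, a jump time with $W_u>g_u(x)$. Up to that time, the flow is regular on $[x,\infty)$ and maps it onto $[g_u(x),\infty)$. Hence $u$ is grounded, and Lemma~\ref{lem:cross} shows that there are arbitrarily small grounded times.

By the strong Markov property, the same is true for the chain shifted at any jump time. If $u$ is grounded and $h$ is a sufficiently small grounded time of the chain shifted at $u$, then $u+h$ is grounded. This follows from \eqref{eq:shift} and the fact that $\gamma^u(h)\to0$ as $h\downarrow0$. We can therefore build a strictly increasing, bounded sequence $(u_n)$ of grounded times. Its limit $t$ satisfies
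\[
 \eta(t)=\lim_{n\to\infty}\gamma(u_n)\in\R .
\]
If the hulls were simply traced by $\eta^*$, injectivity would give $\tau(\eta^*(t))=t$. Then $\eta^*(t)=\eta(t)$ by \eqref{eq:hull}, contradicting $\eta^*(t)\in\HH$.

\emph{Case (iii).} Fix $t>0$. By Lemma~\ref{lem:swallow} and Fubini's theorem, the set of real $x$ with $\tau(x)<t$ almost surely has positive Lebesgue measure. It is contained in $\overline{K_t}$ by Lemma~\ref{lem:bubble}(b). If $K_t$ had empty interior, we would have $\overline{K_t}\subset\Gamma_t$, in contradiction with Proposition~\ref{prop:trace}(c). So $K_t$ has interior points for all rational $t>0$, and hence for all $t>0$. In particular, it contains a circle and is not a tree. By Lemma~\ref{lem:bubble}(a), a whole disc is swallowed at a single time, whereas simply traced hulls gain one point at a time.
\end{proof}

\section{Hausdorff dimension of the trace}\label{sec:dim}

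The upper bound in Theorem~\ref{th:dim} is contained in Proposition~\ref{prop:trace}. For the lower bound, we express Beffara's theorem as an event which involves finitely many scales and is stable under small perturbations of the driver. We then iterate this event, with a recursion of the kind used for fractal percolation in \cite{CCD}. Suppose $0<\kappa<8$, and fix $1<d_1<d_2<1+\kappa/8$.

A \emph{cell} of level $j\ge1$ is a time interval $[t,t+4^{-j}]$ with $t\in4^{-j}\mathbf N$. Its \emph{centre} is $p_t(2^{-j})$, its \emph{size} is $\ell_t(2^{-j})$, and its \emph{rescaled driver} is
\[
 w(u)=2^j(W_{t+4^{-j}u}-W_t),\qquad u\in[0,1].
\]
The cells of $w$ in $[0,1]$ correspond to the sub-cells of the given cell. Let $\Phi(z)=f_t(W_t+2^{-j}z)$. The given cell has centre $\Phi(i)$ and size $|\Phi'(i)|$. By \eqref{eq:shift}, a cell of $w$ with centre $q$ and size $\ell$ corresponds to a cell of $W$ with centre $\Phi(q)$ and size $\ell|\Phi'(q)|$.

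By \cite{Be} and scaling, the trace of $\sqrt\kappa B$ on $[0,1)$ almost surely has dimension $1+\kappa/8$. We can thus fix a closed rectangle $Q\subset\HH$ containing $i$ such that, with probability at least $0.9$, this trace meets the interior of $Q$ in a set of dimension greater than $d_2$. By the distortion theorems, there is $C_0\ge\max(1,\operatorname{diam}Q)$ such that
\begin{equation}\label{eq:koebe}
 C_0^{-1}\le\frac{|\Phi(q)-\Phi(q')|}{|\Phi'(i)|\,|q-q'|}\le C_0
\end{equation}
for every univalent $\Phi$ on $\HH$ and all distinct $q,q'\in Q$. We set $A=32C_0^4$.

A cell has \emph{type} $(j,\eps)$, where $\eps$ is a power of $2$, if its level is $j$, its centre lies in the interior of $Q$ and its size lies in $(\eps,4\eps)$. Let $\mathcal T$ be the set of types with $\eps\le\eps_0$ and $j\le(\log1/\eps)^2$. We take $\eps_0$ so small that
\begin{equation}\label{eq:small}
 8C_0\eps_0\le1,\qquad 2\eps_0^{d_2}\le(\eps_0/C_0)^{d_1},\qquad \sum_{(j,\eps)\in\mathcal T}\exp(-\eps^{-d_2}/8)\le0.05 .
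\end{equation}
A driver on $[0,1]$ is \emph{rich} for the type $(j,\eps)$ if it has more than $\eps^{-d_2}$ cells of this type whose centres are at mutual distances greater than $2A\eps$.

\begin{lemma}\label{lem:rich}
There are a finite set $\mathcal T_0\subset\mathcal T$ and an integer $j_0$ such that the rescaled driver of any cell of level at least $j_0$ is rich for some type in $\mathcal T_0$ with probability at least $0.8$.
\end{lemma}

\begin{proof}
Consider first the driver $\sqrt\kappa B$. Almost surely, for all large $j$, its oscillation on each cell of level $j$ in $[0,1]$ is at most $j2^{-j}$. Let $t<1$ be such that $\gamma(t)$ lies in the interior of $Q$. By \eqref{eq:record} and (D2), for infinitely many $j$, the point $\gamma(t)$ is within distance $j^C\ell$ of the centre of a cell of level $j$ and size $\ell$. By \eqref{eq:holder}, $\ell\le C(\omega)2^{-\delta j}$, so this cell has a type in $\mathcal T$ when $j$ is large.

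Suppose that the driver is rich for no type in $\mathcal T$. Then the centres of the cells of type $(j,\eps)$ are covered by at most $\eps^{-d_2}$ closed discs of radius $2A\eps$. After enlarging the radii to $\eps(\log1/\eps)^C$, these discs cover each point $\gamma(t)$ as above infinitely often. These points therefore form a set of dimension at most $d_2$. By the choice of $Q$, there is thus a finite $\mathcal T_0\subset\mathcal T$ such that $\sqrt\kappa B$ is rich for some type in $\mathcal T_0$ with probability at least $0.85$.

The centre and the size of a cell are continuous functions of the driver in the uniform norm, and richness is defined by strict inequalities. The drivers which are rich for some type in $\mathcal T_0$ hence form an open set. The rescaled driver of a cell of level $j$ is the sum of a copy of $\sqrt\kappa B$ and a remainder, and the remainder tends to $0$ uniformly in probability as $j\to\infty$. Indeed, for any fixed $\theta>0$, the compensated jumps of $W$ below $\theta$ contribute a martingale of variance $V(\theta)$ at time $1$. The larger jumps are absent with probability tending to one, and the drift is $O(2^{-j})$. The lemma follows.
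\end{proof}

Declare every cell $0$-\emph{fertile}. A cell is $(n+1)$-\emph{fertile} if, for some $(j,\eps)\in\mathcal T_0$, its rescaled driver has at least $\eps^{-d_2}/2$ cells of type $(j,\eps)$ which are $n$-fertile and whose centres are at mutual distances greater than $A\eps$. This property depends only on the increments of $W$ during the cell, and it becomes stronger as $n$ increases.

\begin{lemma}\label{lem:fertile}
A cell of level at least $j_0$ is $n$-fertile for all $n$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
We prove by induction that every such cell is $n$-fertile with probability at least $3/4$. Fix a cell and a type $(j,\eps)\in\mathcal T_0$. Examine in chronological order the cells of level $j$ of the rescaled driver. Select each one which has the given type and whose centre is at distance greater than $A\eps$ from the centres already selected. If the driver is rich for this type, at least $N=\lceil\eps^{-d_2}\rceil$ cells are selected.

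Whether a cell is selected is known when it begins, and whether it is $n$-fertile is known when it ends. By independence of increments and the induction hypothesis, each selected cell is $n$-fertile with conditional probability at least $3/4$. By the Azuma--Hoeffding inequality, the probability that $N$ cells are selected and fewer than half of the first $N$ are $n$-fertile is at most $e^{-N/8}$. By Lemma~\ref{lem:rich} and \eqref{eq:small}, the original cell is $(n+1)$-fertile with probability at least $0.8-0.05$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Suppose first that $\kappa=0$. The hull $K_t$ is non-empty and bounded, and its union with the closed lower half-plane is connected. Every sufficiently low horizontal line in $\HH$ therefore meets $\partial H_t$. By Proposition~\ref{prop:trace}(b), $\dimH(\Gamma_t\cap\HH)\ge1$.

Now let $\kappa>0$. Call a cell \emph{fertile} if it is $n$-fertile for all $n$. The interval $[0,t]$ contains infinitely many disjoint cells of level at least $j_0$. By Lemma~\ref{lem:fertile} and independence, one of them is fertile almost surely. The definition of fertility offers only finitely many choices of type and family. Hence every fertile cell has, for some $(j,\eps)\in\mathcal T_0$, a family of at least $\eps^{-d_2}/2$ fertile sub-cells as in that definition. We call them its children, and obtain in this way an infinite tree of cells.

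By \eqref{eq:koebe}, the children of a cell of size $\ell$ have sizes between $\eps\ell/C_0$ and $4C_0\eps\ell\le\ell/2$. Their centres are within $C_0^2\ell$ of the centre of the parent, and at mutual distances at least $A\eps\ell/C_0=32C_0^3\eps\ell$. Along any branch the centres therefore converge, and the limit is within $2C_0^2\ell$ of the centre of each ancestor of size $\ell$. It follows that two limits obtained through different children of a cell of size $\ell$ are at distance at least $16C_0^3\eps\ell$. This is at least $c\ell$, because $\mathcal T_0$ is finite. By Proposition~\ref{prop:trace}(a), all the limits belong to $\Gamma_t$.

Give mass one to the root, and share the mass of each cell equally among its children. By \eqref{eq:small}, a cell of size $\ell$ receives mass at most $C(\omega)\ell^{d_1}$. The resulting measure on the limit set has no atoms. Consider a subset of the limit set with diameter $\delta>0$, and let $\ell$ be the size of the last common ancestor of its points. Then $\delta\ge c\ell$, so its mass is at most $C(\omega)(\delta/c)^{d_1}$. The mass distribution principle gives $\dimH\Gamma_t\ge d_1$.

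Since $\Gamma_t\setminus\gamma([0,t])$ is countable, we conclude by letting $d_1\uparrow1+\kappa/8$ along a sequence, for all rational $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
By Proposition~\ref{prop:trace}(b), $\partial K_t\subset\Gamma_t\cup\R$, which gives the first claim. In cases (i) and (ii), \eqref{eq:hull} shows that $K_t$ and $\Gamma_t\cap\HH$ differ by a countable set. The latter has dimension $1+\kappa/8$. For $\kappa>0$ this follows from Theorem~\ref{th:dim}, since $\dimH\R=1$, and for $\kappa=0$ it was shown in the proof above.
\end{proof}

\begin{remark}
Peltola and Schreuder \cite{PS} also raise the question of the conformal removability of the hulls at $\kappa=4$. A set with interior points is not removable, so in case (iii) the question only makes sense for $\partial K_t$. We do not address it here, nor the part of the Guan--Winkel conjecture which concerns $\kappa\ge8$.
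\end{remark}

\begin{thebibliography}{99}
\bibitem{Ba} P.~Balan\c{c}a. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} 19 (2014), no.~101. arXiv:1302.3140.
\bibitem{Be} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008), 1421--1452.
\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988), 307--324.
\bibitem{CR} Z.-Q. Chen and S.~Rohde. Schramm--Loewner equations driven by symmetric stable processes. \emph{Comm. Math. Phys.} 285 (2009), 799--824.
\bibitem{Gu} Q.-Y. Guan. C\`adl\`ag curves of SLE driven by L\'evy processes. arXiv:0705.2321.
\bibitem{GW} Q.-Y. Guan and M.~Winkel. SLE and $\alpha$-SLE driven by L\'evy processes. \emph{Ann. Probab.} 36 (2008), 1221--1266.
\bibitem{Ja} S.~Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114 (1999), 207--227.
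\bibitem{La} G.~F. Lawler. Dimension and natural parametrization for SLE curves. arXiv:0712.3263.
\bibitem{PS} E.~Peltola and A.~Schreuder. Loewner traces driven by L\'evy processes. arXiv:2407.06144.
\bibitem{Po} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.
\bibitem{Pr} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Second edition, Springer, 2005.
\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.
\bibitem{ROKG} I.~Rushkin, P.~Oikonomou, L.~P. Kadanoff and I.~A. Gruzberg. Stochastic Loewner evolution driven by L\'evy processes. \emph{J. Stat. Mech.} (2006), P01001.
\end{thebibliography}

\end{document}
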